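\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\ot}{\otimes}
\newcommand{\p}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\str}{\operatorname{str}}

\begin{document}

\title{Homotopy Poisson and BV$_\infty$ structures\\ from a dynamical $r$-matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merkulov extended quasi-Poisson and quasi-BV structures to homotopy Poisson and
$BV_\infty^{com}$ structures on the Chevalley--Eilenberg algebra by constructing two infinite
families of higher Jacobiators recursively. We reprove both theorems by writing the Jacobiators
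down. In both cases they are the Taylor coefficients of the Alekseev--Meinrenken dynamical
$r$-matrix, and the equations they must satisfy reduce to the addition formula for $\coth$.
\end{abstract}

\maketitle

\section{\bf Introduction}

\subsection{The Poisson case}
Let a Lie algebra $\fg$ with an invariant scalar product act on a manifold $M$, and let $Q$ be the
Chevalley--Eilenberg vector field on $\cM=M\times\fg[1]$. The first main theorem of \cite{Me}
completes any quasi-Poisson bivector $\pi$ on $M$ to a graded Poisson structure
$$
\mu_\hbar=Q+\hbar\pi+\sum_{n\geq1}\hbar^{2n}\iota(\nu_{2n+1}),\qquad
\nu_{2n+1}\in(\wedge^2\fg\ot\odot^{2n-1}\fg)^\fg ,
$$
on $\cM$. The higher Jacobiators $\nu_{2n+1}$ are found there one at a time, by killing
obstructions in an acyclic complex.

We obtain all of them at once. Let $t\in\fg\ot\fg$ be the inverse of the scalar product, let $x$ be
the generic element of $\fg$, and put
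\begin{equation}\label{intro}
r=\sum_{n\geq1}\hbar^{2n}b_n\,(\ad_x^{\,2n-1}\ot1)\,t,\qquad
b_n=\frac{24^nB_{2n}}{2\,(2n)!}=1,\ -\frac25,\ \frac8{35},\ \dots,
\end{equation}
where $B_{2n}$ are the Bernoulli numbers. Multiplying the two legs of $r$ gives
$\sum\hbar^{2n}\nu_{2n+1}$. Invariance is then evident, and $[\mu_\hbar,\mu_\hbar]=0$ follows from
one identity between scalar functions.

Up to scaling, $r$ is the canonical solution of the modified classical dynamical Yang--Baxter
equation \cite{EV,AM1,BFP,AM2}. The reduction of that equation to the addition formula for $\coth$
is due to Feh\'er and Pusztai \cite{FP}. Our \S2 is a short formal version of their argument, using
a generic element in the manner of \cite{Pe}. The same $r$-matrix turns Hamiltonian Poisson
manifolds into quasi-Poisson ones \cite[Theorem~7.1]{AKM}. Its role here is explained by reading
$\p/\p\eta^a$ as a coordinate on $\fg^*$, which turns $\mu_\hbar$ into a bivector on $M\times\fg^*$
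of the kind attached to dynamical $r$-matrices in \cite{EE}. For $\fg=\mathfrak{sl}_2$ the
Bernoulli numbers were already noticed in \cite{Me}. Other homotopical treatments of quasi-Poisson
geometry can be found in \cite{Ca,Sa}.

\subsection{The BV case}
Now let $\fg$ be a Lie superalgebra with an odd invariant scalar product. The second main theorem
of \cite{Me} completes any quasi-BV operator $\Delta$ to a $BV_\infty^{com}$ structure
$$
\Delta_\hbar=Q+\hbar\Delta+\sum_{n\geq1}\hbar^{2n}\iota(\la_{2n+1}),\qquad \Delta_\hbar^2=0 .
$$
Its proof needs a second recursion, a spectral sequence and a homological perturbation argument.
We show that (\ref{intro}) works again, unchanged, with the legs of $r$ multiplied in $U(\fg)$.
Non-commutativity could produce correction terms, but they vanish by a three-line symmetry
argument. In particular, each $\la_{2n+1}$ is only quadratic in the generators of the action. We
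are not aware of an earlier statement of this fact, or of the identification of either family with
the $r$-matrix.

\subsection{Structure of the paper}
In \S2 we compute with $r$, treating both parities together. The two main theorems are proved in
\S3 and \S4. The proofs use no result of \cite{Me} and no known property of dynamical
$r$-matrices. In \S5 we check that our Jacobiators are equal to the recursively defined ones, so
that the theorems of \cite{Me} are recovered exactly as stated.

\subsection{Some notation}
The ground field $\K$ has characteristic zero, $\fg$ is finite-dimensional, and $\hbar$ is an even
formal parameter. Linear maps and permutations of tensor legs obey the Koszul sign rule.
Multilinear identities such as $[a,b]=ab-ba$ are written for even arguments and stand for the
corresponding identities between linear maps. We write $u=\sum u'\ot u''$ for a $2$-tensor and
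$u^{21}$ for its flip.

\section{\bf The $r$-matrix and the addition formula}

\subsection{The Cartan tensor}
Let $\fg$ be a Lie superalgebra with a homogeneous basis $\{e_a\}$, parities $|a|$, and brackets
$[e_a,e_b]=\sum_cC_{ab}^ce_c$. Let $t=\sum t^{ab}e_a\ot e_b$ be an invariant tensor with
$t^{21}=\varepsilon t$. We consider two cases:
\begin{itemize}
\item[(P)] $\fg$ is an ordinary Lie algebra and $\varepsilon=1$;
\item[(BV)] $t$ is odd and $\varepsilon=-1$.
\end{itemize}
The inverse of an even or odd invariant scalar product is such a tensor. (In the odd case its
components are called $T^{ab}$ in \cite{Me}.) Non-degeneracy will not be needed. Set
$$
u\circ v:=\sum u'\ot[u'',v']\ot v'',\qquad
\phi:=-t\circ t=\sum\phi^{abc}e_a\ot e_b\ot e_c .
$$
Thus $\phi^{abc}=-\sum_{p,q} t^{ap}C_{pq}^bt^{qc}$, and $\phi$ is even and invariant. For
$y\in\fg$, the flip multiplies $(\ad_y\ot1)t=-(1\ot\ad_y)t$ by $-\varepsilon$. Hence exchanging two
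adjacent legs multiplies $\phi$ by $-\varepsilon$. So $\phi$ is alternating in case (P) and
symmetric in case (BV). It is the Cartan tensor in the normalization of \cite{Me}.

\subsection{The generic element}
Let $R=\odot^\bullet\fg$ in case (P) and $R=\odot^\bullet(\Pi\fg)$ in case (BV). The inclusion of
generators $\psi:\fg\to R$ is equivariant and has the parity of $t$. Therefore
$$
x:=(\psi\ot1)t\in R\ot\fg
$$
is even and invariant. We extend all tensor operations $R$-linearly, and write $z_i$ for $\ad_x$
acting on the $i$-th leg of $R\ot\fg^{\ot k}$. The $z_i$ are even, and they commute with one
another and with the action of $\fg$. Invariance of $t$ and $\phi$ gives
\begin{equation}\label{basic}
(z_1+z_2)t=0,\qquad (z_1+z_2+z_3)\phi=0,\qquad
(z_1^nt)^{21}=(-1)^n\varepsilon\,z_1^nt .
\end{equation}
So $K\phi$ is defined for every polynomial $K$ on the plane $z_1+z_2+z_3=0$, and for every series
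in $\hbar$ of such polynomials. Permuting the legs of $K\phi$ permutes the variables of $K$, and in
case (P) also multiplies the result by the sign of the permutation. We write $\overline K$ for the
average of $K$ over all permutations of its variables.

The first equation in (\ref{basic}) lets us move $\ad_x$ to the outer legs of $t\circ t$:
\begin{equation}\label{star}
(z_1^it)\circ(z_1^jt)=-z_1^i(-z_3)^j\phi .
\end{equation}
Directly from the definitions of $x$ and $\phi$ we also have
\begin{equation}\label{first}
z_1t=(\psi\ot1\ot1)(t\circ t)=-\sum\phi^{abc}\,\psi(e_a)\,e_b\ot e_c .
\end{equation}
Finally, let $\nabla^a$ be the derivation of $R$ with $\nabla^a\psi(e_b)=\delta^a_b$. For
$u\in R\ot\fg^{\ot k}$ put $\nabla u:=\sum_ae_a\ot\nabla^au$, the new leg coming first. Then
$\nabla x=t$.

\subsection{The $r$-matrix}
With $\kappa^2=6\hbar^2$ and $b_n$ as in (\ref{intro}), define
$$
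f(z):=\frac\kappa2\coth(\kappa z)-\frac1{2z}=\sum_{n\geq1}\hbar^{2n}b_nz^{2n-1},\qquad
r:=f(z_1)t .
$$
The tensor $r$ is invariant and has the parity of $t$. By (\ref{basic}) it is skew-symmetric in
case (P) and symmetric in case (BV). On the plane $z_1+z_2+z_3=0$ put
$$
f_i:=f(z_i),\qquad g_i:=\frac{f_j+f_k}{z_i}\qquad(\{i,j,k\}=\{1,2,3\}).
$$
Since $f$ is odd, $g_i$ is a polynomial in each order in $\hbar$.

\subsection{Lemma}\label{key}
{\it One has
$$
r\circ r=f_1f_3\,\phi,\qquad \nabla r=g_1\phi,\qquad \overline{g_1+2f_1f_3}=-\hbar^2 .
$$}

\begin{proof}
The first formula follows from (\ref{star}), because $f$ is odd.

Since $\nabla x=t$ and $x$ is even, the Leibniz rule gives $\nabla(z_1u)=t\circ u+z_2\nabla u$ for
any $2$-tensor $u$. Iterating this and using (\ref{star}), we get
$$
\nabla(z_1^nt)=\sum_{i+j=n-1}z_2^i\,(t\circ z_1^jt)
=-\sum_{i+j=n-1}z_2^i(-z_3)^j\phi=\frac{z_2^n-(-z_3)^n}{z_1}\,\phi .
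$$
This gives the second formula.

For the third, put $c_i=f_i+\frac1{2z_i}=\frac\kappa2\coth(\kappa z_i)$. As $z_1+z_2+z_3=0$, the
addition formula for $\coth$ says that $\sum_{i<j}c_ic_j=-\kappa^2/4$. We also have
$\sum_{i<j}(z_iz_j)^{-1}=0$. Expanding the products $c_ic_j$ now yields
$$
\sum_ig_i+2\sum_{i<j}f_if_j=2\sum_{i<j}c_ic_j=-3\hbar^2 . \qedhere
$$
\end{proof}

\section{\bf The graded Poisson structure}

\subsection{Quasi-Poisson manifolds}
In this section we are in case (P). As in \cite{Me}, let $\cG$ be the free graded commutative
algebra on generators $\eta^a,\iota_a$ of degree $1$ and $\psi_a=\psi(e_a)$ of degree $0$. It
carries the Schouten bracket, of degree $-1$, determined by
$$
[\iota_a,\iota_b]=\sum_cC_{ab}^c\iota_c,\qquad[\psi_a,\eta^b]=\delta_a^b ,
$$
all other pairs of generators commuting. The Chevalley--Eilenberg element
$$
Q=\sum_a\eta^a\iota_a-\frac12\sum_{a,b,c}C_{ab}^c\eta^a\eta^b\psi_c
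$$
satisfies $[Q,Q]=0$. Let $m:R\ot\fg^{\ot k}\to\cG$ be the $R$-linear map that sends
$e_{a_1}\ot\dots\ot e_{a_k}$ to $\iota_{a_1}\cdots\iota_{a_k}$.

An action $\iota$ of $\fg$ on $M$ extends to a morphism, also denoted $\iota$, from $\cG$ to the
Gerstenhaber algebra of polyvector fields on $\cM=M\times\fg[1]$. It sends $\eta^a$ to the odd
coordinates, $\iota_a$ to $\iota(e_a)$, and $\psi_a$ to $\p/\p\eta^a$. A {\it quasi-Poisson
structure} \cite{AKM} is an invariant bivector $\pi$ on $M$ with $\frac12[\pi,\pi]=\iota(m(\phi))$.

Define the higher Jacobiators by
$$
\nu=\sum_{n\geq1}\hbar^{2n}\nu_{2n+1}:=m(r),\qquad
\nu_{2n+1}=b_n\,m(z_1^{2n-1}t)\in(\wedge^2\fg\ot\odot^{2n-1}\fg)^\fg .
$$

\subsection{Proposition}\label{propP}
{\it One has $[Q,\nu]+\frac12[\nu,\nu]=-\hbar^2m(\phi)$.}

\begin{proof}
On generators,
$$
[Q,\iota_b]=\sum_{a,c}\eta^aC_{ab}^c\iota_c,\qquad
[Q,\psi_b]=\iota_b+\sum_{a,c}\eta^aC_{ab}^c\psi_c .
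$$
So on $\K[\iota,\psi]$ the derivation $[Q,\ ]$ equals $\sum_a\iota_a\nabla^a+\sum_a\eta^a\cL_a$,
where $\cL_a$ is the adjoint action of $e_a$. Since $\nu$ is invariant,
\begin{equation}\label{dnu}
[Q,\nu]=\sum_a\iota_a\nabla^a\nu=m(\nabla r).
\end{equation}
For $a,b,c,d$ in the span of the generators $\iota_k$ we have
$$
[ab,cd]=a[b,c]d+[a,c]bd-c[a,d]b-ca[b,d].
$$
As $r$ is skew-symmetric, the four terms take the same value on $r\ot r$. Hence
$[\nu,\nu]=4m(r\circ r)$. Both $m$ and $\phi$ are alternating, so $m(K\phi)=m(\overline K\phi)$ for
all $K$. By Lemma~\ref{key},
$$
[Q,\nu]+\tfrac12[\nu,\nu]=m\bigl((g_1+2f_1f_3)\phi\bigr)=-\hbar^2m(\phi). \qedhere
$$
\end{proof}

\subsection{Main Theorem}\label{mainP}
{\it Let $(M,\pi,\iota)$ be a quasi-Poisson manifold. Put $\mu_1=\iota(Q)$, $\mu_2=\pi$, and
$\mu_{2n+1}=\iota(\nu_{2n+1})$ for $n\geq1$. Then $\mu_{2n+1}$ is a $(2n+1)$-vector field of
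degree $2$ on $\cM$ that does not depend on $\pi$,
$$
\mu_3=-\sum_{a,b,c}\phi^{abc}\,\iota(e_a)\wedge\iota(e_b)\wedge\frac\p{\p\eta^c},
$$
and $\mu_\hbar=\mu_1+\hbar\mu_2+\sum_{n\geq1}\hbar^{2n}\mu_{2n+1}$ satisfies
$[\mu_\hbar,\mu_\hbar]=0$.}

\begin{proof}
The degrees are clear from the definition of $\nu_{2n+1}$. The formula for $\mu_3$ follows from
(\ref{first}) and the cyclic symmetry of $\phi$. The bivector $\pi$ commutes with $\iota(e_a)$,
$\eta^a$ and $\p/\p\eta^a$, hence with all of $\iota(\cG)$. By Proposition~\ref{propP},
$$
\tfrac12[\mu_\hbar,\mu_\hbar]
=\tfrac12\hbar^2[\pi,\pi]+\iota\bigl([Q,\nu]+\tfrac12[\nu,\nu]\bigr)=0 . \qedhere
$$
\end{proof}

\section{\bf The BV$_\infty^{com}$ structure}

\subsection{Quasi-BV algebras}
In this section we are in case (BV), and brackets are supercommutators. As in \cite{Me}, let $\cW$
be the tensor product of $U(\fg)$, whose generators we call $\iota_a$, with the algebra of
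polynomial differential operators in variables $\eta^a$ of parity $|a|+1$. Put $\p_a=\p/\p\eta^a$.
The Chevalley--Eilenberg element
$$
Q=\sum_a\eta^a\iota_a-\frac12\sum_{a,b,c}(-1)^{|a|(|b|+1)}C_{ab}^c\eta^a\eta^b\p_c
$$
satisfies $Q^2=0$. We embed $R$ in $\cW$ by $\psi(e_a)=(-1)^{|a|}\p_a$. With this sign,
$\nabla^a=[\eta^a,\ ]$ on the subalgebra $\cO:=R\ot U(\fg)$ of $\cW$. Let
$m:R\ot\fg^{\ot k}\to\cO$ be the ordered product of the legs.

A {\it quasi-BV algebra} \cite{ANPS} is a unital supercommutative algebra $A$ with an action
$\iota$ of $\fg$ by derivations and an odd invariant operator $\Delta$ of order $\leq2$, such that
$\Delta(1)=0$ and $\Delta^2=\iota(m(\phi))$. The action extends to a representation $\iota$ of
$\cW$ on $\cA:=A\ot\odot^\bullet(\Pi\fg^*)=A[\eta]$. A {\it $BV_\infty^{com}$ structure} \cite{Kr}
on $\cA$ is a square-zero series in $\hbar$ of odd operators annihilating $1$, whose coefficient of
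$\hbar^k$ has order $\leq k+1$.

Define odd invariant elements of $\cO$ by the same formula as before:
$$
\la=\sum_{n\geq1}\hbar^{2n}\la_{2n+1}:=m(r),\qquad \la_{2n+1}=b_n\,m(z_1^{2n-1}t).
$$
Now $m$ is not symmetric in the legs. The next lemma shows that we may nevertheless symmetrize in
the one case we need.

\subsection{Lemma}\label{order}
{\it If $K(-z_1,-z_2,-z_3)=K(z_1,z_2,z_3)=K(z_3,z_2,z_1)$, then $m(K\phi)=m(\overline K\phi)$.}

\begin{proof}
We first show that the map $y_1\ot y_2\ot y_3\mapsto[[y_1,y_3],y_2]$ kills $K\phi$ for every even
$K$. After eliminating $z_2$ we may assume $K=z_1^iz_3^j$ with $i+j$ even. By (\ref{star}),
$K\phi=\pm u\circ v$ with $u=z_1^it$ and $v=z_1^jt$. So the image of $K\phi$ is
$$
\pm\sum\bigl[[u',v''],[u'',v']\bigr].
$$
Flipping both $u$ and $v$ exchanges the arguments of the outer bracket, and so changes the sign of
this expression. But $u^{21}\ot v^{21}=(-1)^{i+j}u\ot v=u\ot v$ by (\ref{basic}). Hence the
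expression is zero.

Permuting variables preserves evenness, so $K\phi$ is also killed by
$$
[[y_1,y_2],y_3]=y_1y_2y_3+y_3y_2y_1-y_2y_1y_3-y_3y_1y_2 .
$$
Now let $K$ be as in the statement, and put $K'=K(z_2,z_1,z_3)$ and $K''=K(z_1,z_3,z_2)$. The last
identity gives $2m(K\phi)=m(K'\phi)+m(K''\phi)$. Since $\overline K=\frac13(K+K'+K'')$, the lemma
follows.
\end{proof}

\subsection{Lemma}\label{Qla}
{\it With $\la^a:=\nabla^a\la$, one has
$$
2[Q,\la]=\sum_a\bigl(\iota_a\la^a+(-1)^{|a|}\la^a\iota_a\bigr)=m\bigl((g_1+g_3)\phi\bigr).
$$}

\begin{proof}
We use the usual Cartan calculus. Put
$$
L_a:=[\p_a,Q]=\iota_a-\sum_{b,c}(-1)^{|a|(|b|+1)}C_{ab}^c\eta^b\p_c .
$$
Then $2Q=\sum_a\eta^a(\iota_a+L_a)$. Moreover $[L_a,\iota_b]=\sum_cC_{ab}^c\iota_c$ and
$[L_a,\psi(e_b)]=(-1)^{|a|}\psi([e_a,e_b])$, so $[L_a,\ ]$ is the action of $e_a$ on $\cO$. Thus
$[L_a,\la]=0$.

As $[\p_a,\la]=0$ too, $[Q,\la]$ commutes with every $\p_a$, and therefore lies in $\cO$. We have
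$\cW=\cO\oplus J$ for the right ideal $J=\sum_a\eta^a\cW$, so it suffices to compute modulo $J$.
There $Q\la\equiv0$, $\la\eta^a\equiv(-1)^{|a|}\la^a$ and $L_a\equiv\iota_a$. Since $\la^a$ has
parity $|a|$, we get
$$
2[Q,\la]\equiv2\la Q\equiv\sum_a(-1)^{|a|}\la^a(\iota_a+L_a)
\equiv\sum_a\bigl((-1)^{|a|}\la^a\iota_a+\iota_a\la^a\bigr)-\sum_a[L_a,\la^a].
$$
By Lemma~\ref{key}, $\sum_a e_a\ot\la^a=(1\ot m)(g_1\phi)$. Hence
$\sum_a\iota_a\la^a=m(g_1\phi)$. Moving the first leg to the end gives
$\sum_a(-1)^{|a|}\la^a\iota_a=m(g_3\phi)$.

It remains to show that the last sum vanishes. Let $\chi(y)=\str(\ad_y)$. The formula for $L_a$
gives $\sum_a[L_a,\eta^a]=\sum_b\chi(e_b)\eta^b$, whence
$$
\sum_a[L_a,\la^a]=\sum_a\bigl[[L_a,\eta^a],\la\bigr]=\sum_b\chi(e_b)\la^b=(\chi\ot m)(g_1\phi).
$$
The middle leg of $\phi$ lies in the ideal $[\fg,\fg]$. By symmetry so does its first leg, and
hence so does the first leg of $g_1\phi$. But $\chi$ vanishes on $[\fg,\fg]$.
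\end{proof}

\subsection{Proposition}\label{propBV}
{\it One has $[Q,\la]+\la^2=-\hbar^2m(\phi)$.}

\begin{proof}
Apply the Leibniz identity
$$
[ab,cd]=a[b,c]d+ac[b,d]+[a,c]db+c[a,d]b
$$
to $r\ot r$. As $r$ is symmetric, the right side may be replaced by
$$
a[b,c]d+ad[b,c]+[b,c]da+d[b,c]a .
$$
These are the products of the legs of $r\circ r=f_1f_3\phi$ in four orders, with the middle leg in
positions $2,3,1,2$. So
$$
2\la^2=[\la,\la]=m\bigl((2f_1f_3+f_1f_2+f_2f_3)\phi\bigr).
$$
Together with Lemma~\ref{Qla}, this gives $[Q,\la]+\la^2=m(K\phi)$ for
$$
K=\tfrac12(g_1+g_3)+f_1f_3+\tfrac12(f_1f_2+f_2f_3).
$$
This $K$ is even and symmetric in $z_1,z_3$, so Lemma~\ref{order} applies. By Lemma~\ref{key},
$\overline K=\overline{g_1+2f_1f_3}=-\hbar^2$.
\end{proof}

\subsection{Main Theorem}\label{mainBV}
{\it Let $(A,\Delta,\iota)$ be a quasi-BV algebra. Put $\Delta_1=\iota(Q)$, $\Delta_2=\Delta$, and
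$\Delta_{2n+1}=\iota(\la_{2n+1})$ for $n\geq1$. Then $\Delta_{2n+1}$ is an odd operator of order
$\leq2n+1$ on $\cA$ that does not depend on $\Delta$,
$$
\Delta_3=-\sum_{a,b,c}\phi^{abc}\,\iota(e_a)\iota(e_b)\frac\p{\p\eta^c},
$$
and $\Delta_\hbar=\Delta_1+\hbar\Delta_2+\sum_{n\geq1}\hbar^{2n}\Delta_{2n+1}$ is a
$BV_\infty^{com}$ structure on $\cA$.}

\begin{proof}
Each term of $\Delta_{2n+1}$ is a composition of $2n+1$ derivations, two of the form $\iota(e_a)$
and $2n-1$ of the form $\p_a$. So $\Delta_{2n+1}$ has order $\leq2n+1$ and kills $1$. The formula
for $\Delta_3$ follows from (\ref{first}), because $\phi^{abc}=(-1)^{|a|}\phi^{bca}$, and $\p_a$
commutes with $\iota_b\iota_c$ whenever $\phi^{abc}\neq0$.

The operator $\Delta$ supercommutes with $\iota(e_a)$, $\eta^a$ and $\p_a$, hence with all of
$\iota(\cW)$. By Proposition~\ref{propBV},
$$
\Delta_\hbar^2=\hbar^2\Delta^2+\iota\bigl([Q,\la]+\la^2\bigr)=0 . \qedhere
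$$
\end{proof}

\section{\bf Comparison with the recursive construction}

\subsection{The recursion}
Write $\rho_{2n+1}$ for $\nu_{2n+1}$ or $\la_{2n+1}$. In case (BV), identify $U(\fg)$ with
$\odot^\bullet\fg$ by symmetrization, and write the variables $\eta^a$ on the left. In both cases
we then deal with polynomials in $\eta^a$, $\iota_a$ and $\psi(e_a)$. The degree in the last two
sets of variables is called the {\it weight}, and $\rho_{2n+1}$ is homogeneous of weight $2n+1$.

Let $d$ and $\fh$ be the odd derivations with $d\psi(e_a)=\iota_a$ and $\fh\iota_a=\psi(e_a)$ that
kill the other generators. On weight $N$ we have $d\fh+\fh d=N$. Put $h=\fh/N$ there, for $N\geq1$.
Let $\tau$ be the part of $[Q,\ ]$ that lowers the weight; it is zero in case (P). In \cite{Me} the
Jacobiators are defined by the same first term $\rho_3$ as ours and by
\begin{equation}\label{rec}
\rho_{2n+1}=-\frac12\,h(1+\tau h)^{-1}\sum_{\substack{i+j=2n+2\\ i,j\geq3}}[\rho_i,\rho_j],
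\qquad n\geq2 .
\end{equation}

\subsection{Proposition}
{\it The elements $\nu_{2n+1}$ and $\la_{2n+1}$ of \S\S3--4 satisfy (\ref{rec}). They therefore
coincide with the Jacobiators of \cite{Me}.}

\begin{proof}
Let $\rho=\rho_{2n+1}$. By (\ref{basic}), $\fh\rho$ is a multiple of
$(\psi\ot1)(z_2^{2n-1}t)=\ad_x^{2n-1}x$, which is zero since $[x,x]=0$. Hence $hd\rho=\rho$. By
(\ref{dnu}) or Lemma~\ref{Qla}, the part of $[Q,\rho]$ of weight $2n+1$ is $d\rho$. So
$$
[Q,\rho]=d\rho+\tau\rho=(1+\tau h)d\rho,\qquad\text{and}\qquad
h(1+\tau h)^{-1}[Q,\rho]=hd\rho=\rho .
$$
For $n\geq2$, the coefficient of $\hbar^{2n}$ in Proposition~\ref{propP} or~\ref{propBV} reads
$[Q,\rho]=-\frac12\sum[\rho_i,\rho_j]$. Substituting this gives (\ref{rec}).
\end{proof}

\subsection{Examples}
(i) For $\fg=\mathfrak{sl}_2(\K)$ with its standard basis $H,E,F$ and
$t=\frac12H\ot H+E\ot F+F\ot E$, one has $\ad_x^3=(\psi_H^2+4\psi_E\psi_F)\ad_x$. Hence
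$$
\nu_{2n+1}=\frac{24^nB_{2n}}{(2n)!}\,
(\iota_H\iota_E\psi_F-\iota_H\iota_F\psi_E+\iota_E\iota_F\psi_H)\,
(\psi_H^2+4\psi_E\psi_F)^{n-1},
$$
which is the formula reported in \cite[\S2]{Me}.

(ii) If $\phi$ is replaced by $c\,\phi$ in the definition of a quasi-Poisson or quasi-BV structure,
both theorems hold with $\hbar^2$ replaced by $c\hbar^2$ in $f$. The normalization of \cite{AKM} is
$c=1/24$, which removes the factor $24^n$.

(iii) On a moduli space of flat connections framed at a finite set $V$ of boundary points, the
acting Lie (super)algebra is $\fg^V$. Its $r$-matrix is the sum of one copy of $r$ for each point
of $V$. The higher terms of $\mu_\hbar$ and $\Delta_\hbar$ are thus given by (\ref{intro}) at each
marked point, with no reference to a skeleton of the surface.

\end{document}
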